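\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\Er}{{^{167}}{\rm Er}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\kF}{k_{\rm F}}

\begin{document}

\title{Universal Lifetime of a Strongly Interacting Fermi Gas of Dipolar Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the law that governs the collisional stability of a two-component Fermi gas of magnetic atoms across an $s$-wave Feshbach resonance. In the dilute limit, dipolar relaxation outweighs the three-body recombination that limits alkali gases. Its rate is fixed by two-body constants and a universal correlation of the resonant gas. The resonance leaves the relaxation of an isolated pair unchanged, but enhances it when a third atom is present. We obtain this enhancement exactly at unitarity, both at third order of the virial expansion for any imbalance and for three trapped atoms. At zero temperature, the unitary decay rate scales with the density as $n^{5/3}$ instead of $n^{1.85}$, and the dimer loss coefficient scales with the scattering length as $a^{-2}$ instead of $a^{-2.55}$.
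\end{abstract}

\maketitle

Degenerate Fermi gases of Dy and Er~\cite{Lu,Aikawa} combine Fermi statistics with a strong magnetic dipole-dipole interaction (DDI)~\cite{Chomaz}. Baier \emph{et al.}~\cite{Baier} brought such a gas to strong coupling, using an interspin Feshbach resonance (FR) between the two lowest Zeeman states of $\Er$. They measured lifetimes above $1.2\,$s on the attractive (BCS) side and of about $0.15\,$s on the molecular (BEC) side, and interpreted this asymmetry by analogy with $^{40}$K~\cite{Regal}.

For alkali atoms, the stability is well understood. The loss is a three-body process, controlled by the exponent $s=1.772724$ of the unitary three-fermion problem~\cite{PSS,WC}. The loss coefficient of weakly bound dimers falls with the scattering length as $a^{1-2s}=a^{-2.55}$~\cite{PSS}. The decay rate of the unitary ground state grows with the density as $n^{(2s+2)/3}=n^{1.85}$. Its universal prefactor is the three-body contact~\cite{WL}, which has recently been calculated at high temperature~\cite{LW} and measured in $^6$Li~\cite{Heintze}.

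Magnetic atoms can also decay by dipolar relaxation, in which a spin flip releases Zeeman energy. Its rate is known for uncorrelated atoms~\cite{Hensler,Pasquiou,Burdick}, but we are not aware of a theory for the resonant gas. In Ref.~\cite{Baier}, the process was expected to show no resonant enhancement. The known rate cannot decide this question. It is proportional to the kinetic energy, which diverges for a resonant gas in the zero-range limit~\cite{Tan}.

In this Letter, we determine the relaxation law at arbitrary scattering length and temperature, and we evaluate it exactly in several regimes. The law replaces both alkali scaling laws in the dilute limit. It also shows that the FR does enhance the relaxation, by a finite and universal amount. Our results are theoretical, and the derivations are given in the Supplemental Material.

We consider atoms of mass $m$ and spin $F$ in the states $|\!\down\rangle=|m_F=-F\rangle$ and $|\!\up\rangle=|m_F=-F+1\rangle$, split by the energy $\hbar^2k_Z^2/m$. We assume that the gas is a true two-component system, meaning that a quadratic Zeeman or light shift~\cite{Becher} blocks spin exchange into $m_F=-F+2$. We also exclude accidental odd-wave and three-body resonances. Let $b$ be the largest microscopic length among $1/k_Z$, the van der Waals length $\ell_{\rm vdW}$, the dipolar length $a_{\rm dd}$, and the range parameter $R^*$ of the FR. Let $k$ be the largest of $\kF=(3\pi^2n)^{1/3}$, $1/|a|$, and $1/\lambda$, where $n=n_\up+n_\down$ and $\lambda=(2\pi\hbar^2/mk_{\rm B}T)^{1/2}$. The dilute limit is $kb\to0$, with no restriction on $\kF a$ or $\kF\lambda$.

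The resonant pair is a pseudo-spin singlet, and parity forbids its relaxation. Only triplet pairs can relax. We label them by $M=1$ ($\up\up$), $0$, and $-1$ ($\down\down$), and define the triplet contacts
\begin{equation}
P_M=\sum_{i<j}\int\big|\nabla_{\bx}\Psi_M\big|^2_{\bx=0}.
\label{eq:P}
\end{equation}
Here, $\Psi$ is the normalized many-body wave function of the zero-range model, $\Psi_M$ is its component with the pair $(i,j)$ in the triplet state $M$, and $\bx=\br_i-\br_j$. The integral runs over the center of the pair and over the positions and spins of all other atoms.

In a locally isotropic gas, the escape of the relaxing pairs gives
\begin{equation}
\dot N_\up=-2K_1P_1-K_0P_0,\qquad \dot N_\down=-K_0P_0 .
\label{eq:law}
\end{equation}
The constants $K_M$ describe odd-wave two-body collisions and are insensitive to the FR. They can be measured in a thermal gas, so Eq.~(\ref{eq:law}) requires no model of the lanthanide potentials. All corrections, including three-body recombination, are of relative order $(kb)^{2s-3}=(kb)^{0.545}$ or smaller.

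Equation~(\ref{eq:P}) is a $p$-wave contact in the sense of Refs.~\cite{Yoshida,Yu}. Two-body losses have been related to contacts for $s$-wave collisions~\cite{Braaten} and for spin-polarized reactive molecules~\cite{He,Gao}. The new feature here is that $P_M$ must be evaluated in a state with resonant interactions in another partial wave. It is finite, as implied by the short-distance scaling noted in Ref.~\cite{WL}, because $s>3/2$. We write $\zeta_M$ for the ratio of $P_M$ to its ideal-gas value at the same densities and temperature.

A first consequence follows from symmetry. The zero-range interaction is invariant under pseudo-spin rotations, so a balanced gas in equilibrium has $P_1=P_0=P_{-1}$. Its initial decay is described by a single function $\zeta$ and obeys
\begin{equation}
\dot N_\up/\dot N_\down=1+2K_1/K_0
\label{eq:ratio}
\end{equation}
at every coupling and temperature. In the Born approximation, this ratio is $2.75$ for $\Er$. It applies even when all atoms are bound into $\up\down$ dimers.

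Our central result concerns unitarity, $1/a=0$. Up to terms of order $(n\lambda^3)^2$, we find
\begin{equation}
\zeta_1=1+\eta\,n_\down\lambda^3,\qquad
\zeta_0=1+\eta\,\frac{n_\up+n_\down}{2}\lambda^3,
\label{eq:virial}
\end{equation}
with the universal constant
\begin{equation}
\eta=\frac{4\sqrt6}{3}\,S-2\sqrt2=2.7397 .
\label{eq:eta}
\end{equation}
Here, $S=1.70489$ is a geometrically convergent series of explicit algebraic numbers, given in Eqs.~(\ref{eq:S}) and (\ref{eq:Gexp}). This result includes the entire three-body spectrum. The sum can be done because the thermal weight of each hyperangular channel is a rational function of its eigenvalue. The problem then reduces to a Green's function at two points, where it is elementary.

The enhancement is also present in the smallest system that supports it. Two $\up$ atoms and one $\down$ atom in the ground state of an isotropic harmonic trap relax $3.60$ times faster at unitarity than without interactions, after averaging over orientations. For one $\up$ and one $\down$ atom in their ground state, the rate is zero at any $a$.

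We now turn to the balanced, homogeneous gas at $T=0$. Its decay rate is
\begin{equation}
\gamma\equiv-\frac{\dot N}{N}=\zeta\,\frac{(K_0+K_1)\,\kF^5}{20\pi^2},
\label{eq:gamma}
\end{equation}
where
\begin{equation}
\zeta\simeq
\begin{cases}
1-0.671\,(\kF a)^2, & \kF a\to0^-,\\
\zeta_{\rm u}, & 1/a=0,\\
c_{\rm d}/(\kF a)^2, & \kF a\to0^+ .
\end{cases}
\label{eq:cross}
\end{equation}
The first line uses an integral evaluated by Kaiser~\cite{Kaiser}. The universal numbers $\zeta_{\rm u}$ and $c_{\rm d}$ are finite, and they are strictly positive because the corresponding three-body contacts are~\cite{Heintze,PSS}. We have not calculated their values.

The unitary decay rate is therefore proportional to $n^{5/3}$, and the dimer-dimer loss coefficient is proportional to $a^{-2}$. Both exceed the recombination rates as $n\to0$ and $a\to\infty$, respectively. Equation~(\ref{eq:cross}) also shows that relaxation alone makes the BEC side less stable than the BCS side. An asymmetric loss curve thus does not identify the mechanism, whereas Eq.~(\ref{eq:ratio}) provides a test.

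For $\Er$ at the FR near $0.687\,$G~\cite{Baier}, the Born approximation gives $K_0=2.7\times10^{-24}\,{\rm cm^5/s}$ and $K_1=0.875\,K_0$. At $\kF=10^7\,{\rm m^{-1}}$, Eq.~(\ref{eq:gamma}) yields $\gamma=0.26\,\zeta\,{\rm s^{-1}}$. If recombination scaled with $\ell_{\rm vdW}$ from its value in $^6$Li, it would contribute only about $0.03\,{\rm s^{-1}}$ at unitarity.

These numbers are estimates and not a fit to the data of Ref.~\cite{Baier}. That experiment had $\kF R^*\approx0.5$, where the corrections to Eq.~(\ref{eq:law}) need not be small. In addition, the quadratic Zeeman shift at its field is too weak to block the third spin state without a light shift.

The calibration method of Ref.~\cite{Heintze}, which compares three trapped atoms with a bulk gas, could be applied to magnetic atoms to measure $\zeta_{\rm u}$. Since $P_1$ is the curvature of the same-spin pair correlation at the origin, the same number can also be sought in alkali gases or by quantum Monte Carlo methods. It would then fix the ultimate lifetime of a dilute dipolar superfluid of any species.

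\section{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection{Loss rate and triplet contact}

We first recall the selection rule behind the fermionic suppression of relaxation~\cite{Burdick}. By parity, the interaction of two ground-state atoms is invariant under $\bx\to-\bx$ at fixed spins, however anisotropic it is. Even partial waves, which carry antisymmetric spin states, therefore never couple to odd ones. The $\up\down$ singlet is the antisymmetric spin state of lowest energy. It has no open inelastic channel, and $a$ is real. This remains true in a spin-independent trap.

For the gas, we use the short-distance factorization familiar from other contact relations~\cite{WL,He}. Choose $d$ with $b\ll d\ll1/k$, and consider a pair with $x<d$ that is far from all other atoms. Up to relative corrections $O(k^2d^2)$, the wave function solves the zero-energy two-body equation in $\bx$. Its triplet part is
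\begin{equation}
\sum_{M,\alpha}A_{M\alpha}\,\phi_{M\alpha}(\bx),
\end{equation}
with higher odd waves suppressed by powers of $k$. The exact two-body solution $\phi_{M\alpha}$ tends to $x_\alpha|M\rangle$ in the entrance channel and is outgoing in the lower channels. Matching to the zero-range wave function gives $\mathbf A_M=\nabla_{\bx}\Psi_M|_{\bx=0}$. The elastic $1/x^3$ tail does not spoil the matching. It changes the asymptotic form by a relative amount $O(a_{\rm dd}/x)$ and the outer wave function by $O(ka_{\rm dd})$.

The outgoing flux is a nonnegative quadratic form, $\sum K^{(M)}_{\alpha\beta}A^*_{M\alpha}A_{M\beta}$, whose coefficients depend only on the $\phi_{M\alpha}$. Different $M$ do not interfere, because they leave different numbers of $\up$ atoms behind. There is no flux for $M=-1$. In an isotropic state, $A^*_{M\alpha}A_{M\beta}$ averages to $\delta_{\alpha\beta}|\mathbf A_M|^2/3$. Summing over pairs gives $K_MP_M$ events per unit time, with $K_M={\rm tr}\,K^{(M)}/3$.

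An $M=1$ event removes two $\up$ atoms, and an $M=0$ event removes one atom of each kind. This gives Eq.~(\ref{eq:law}), which does not count secondary evaporation. Configurations with a nearby third atom are treated after Eq.~(\ref{eq:short}).

In an ideal gas of volume $V$, a pair with relative wave vector $\mathbf p$ contributes $2p^2/V$ to $P_1$ if it is $\up\up$, and $p^2/V$ to $P_0$ if it is $\up\down$. In terms of the kinetic-energy densities $\varepsilon_\sigma$,
\begin{equation}
\frac{P_1}{V}=\frac{m}{\hbar^2}n_\up\varepsilon_\up,\qquad
\frac{P_0}{V}=\frac{m}{2\hbar^2}(n_\up\varepsilon_\down+n_\down\varepsilon_\up).
\label{eq:ideal}
\end{equation}
For the balanced gas at $T=0$, both equal $3n_\up^2\kF^2/10$, which gives Eq.~(\ref{eq:gamma}).

\subsection{Rate constants in the Born approximation}

This subsection recasts the results of Refs.~\cite{Hensler,Burdick} and is needed only for the numerical estimates. With $C=\mu_0(g_F\mu_{\rm B})^2/4\pi$, the Fourier transform of the DDI is
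\begin{equation}
\tilde U(\mathbf q)=4\pi C\big[(\mathbf F_1\!\cdot\!\hat{\mathbf q})(\mathbf F_2\!\cdot\!\hat{\mathbf q})-\mathbf F_1\!\cdot\!\mathbf F_2/3\big].
\end{equation}
Writing $\hat q_+=\hat q_x+i\hat q_y$, its lowering matrix elements between triplet states are
\begin{align}
\tilde U_{0\to-1}&=-4\pi CF^{3/2}\,\hat q_z\hat q_+,\nonumber\\
\tilde U_{1\to0}&=-4\pi C(F-1)F^{1/2}\,\hat q_z\hat q_+,\\
\tilde U_{1\to-1}&=2\pi CF\,\hat q_+^2 .\nonumber
\end{align}
The outgoing wave number is $q=k_Z$ for a single flip and $q=\sqrt2k_Z$ for the double flip.

For the incoming wave $\mathbf A\cdot\bx$, the golden rule gives the rate $(mq/2\pi\hbar^3)\langle|\mathbf A\cdot\nabla\tilde U|^2\rangle$, where the brackets average over $\hat{\mathbf q}$. Each matrix element is a spherical harmonic of rank two, so $\langle|\nabla\tilde U|^2\rangle=6\langle|\tilde U|^2\rangle/q^2$. Each channel thus adds $m\langle|\tilde U|^2\rangle/(\pi\hbar^3q)$ to $K_M$. Using $\langle|\hat q_z\hat q_+|^2\rangle=2/15$, $\langle|\hat q_+|^4\rangle=8/15$, and $a_{\rm dd}=mCF^2/3\hbar^2$, we obtain
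\begin{equation}
K_0=\frac{96\pi}{5}\frac{\hbar a_{\rm dd}^2}{mFk_Z},\quad
\frac{K_1}{K_0}=\Big(1-\frac1F\Big)^2+\frac1{\sqrt2F}.
\label{eq:born}
\end{equation}

\subsection{Hyperangular Green's function}

We set $\hbar=m=k_{\rm B}=1$ until the last subsection. Let atoms 1 and 2 be $\up$ and atom 3 be $\down$. We use the two sets of Jacobi coordinates
\begin{align}
\bx&=\br_1-\br_2, & \by&=(2\br_3-\br_1-\br_2)/\sqrt3,\nonumber\\
\br&=(\sqrt3\,\by-\bx)/2, & \brho&=-(\sqrt3\,\bx+\by)/2 ,
\end{align}
so that $\br=\br_3-\br_1$. We write $r=R\cos\theta$ and $\rho=R\sin\theta$.

At unitarity, the problem separates in the hyperradius $R$~\cite{WC}. The angular operator is $\Lambda=4-\Delta_{S^5}$, acting on functions that are odd under the exchange $\Pi_{12}$. Its boundary condition requires that the expansion in $\delta=\pi/2-\theta$, which starts at $1/\delta$, has no constant term. We denote its eigenvalues by $s_j^2$ and its normalized eigenfunctions by $\Phi_j$. The smallest $s_j$ is $s$. For the noninteracting operator $\Lambda_0$, the smallest value is $3$. The contact of a channel is determined by
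\begin{equation}
w[\Phi]=\int d\hat{\by}\,\big|R\,\nabla_{\bx}\Phi\big|^2_{\bx=0},\qquad w_j=w[\Phi_j].
\end{equation}

Let $u$ be the solution, regular at $\theta=0$, of
\begin{equation}
-u''+\frac{l(l+1)}{\sin^2\theta}\,u=\mu^2u .
\label{eq:ode}
\end{equation}
Define $\chi=h(\theta)Y_{lm}(\hat{\brho})$ with $h=u/(\sin\theta\cos\theta)$, and $X_{lm}=(1-\Pi_{12})\chi$. Away from the $\up\down$ contact points, $X_{lm}$ solves the angular equation with eigenvalue $\mu^2$. At $r=0$, the exchange maps $\theta$ to $\pi/6$ and $\hat{\brho}$ to $-\hat{\brho}$. Hence
\begin{align}
X_{lm}&=\big[u(\tfrac\pi2)/\delta-D_l\big]Y_{lm}+O(\delta),\nonumber\\
D_l&=u'(\tfrac\pi2)+(-1)^l\tfrac{4}{\sqrt3}\,u(\tfrac\pi6).
\label{eq:D}
\end{align}

Take a smooth odd source $\Phi$ and real $\mu^2$ outside both spectra, and let $v=(\Lambda_0-\mu^2)^{-1}\Phi$. The $1/\delta$ singularity acts as a point source of strength $4\pi$. Green's identity therefore gives $\langle X_{lm}|\Phi\rangle=8\pi u(\frac\pi2)\,v_{lm}$, where $v_{lm}$ is the $Y_{lm}$ component of $v$ at $\delta=0$. The function $v+\sum v_{lm}X_{lm}/D_l$ obeys the unitary boundary condition, so that
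\begin{equation}
\frac1{\Lambda-\mu^2}-\frac1{\Lambda_0-\mu^2}
=\sum_{lm}\frac{|X_{lm}\rangle\langle X_{lm}|}{8\pi\,u(\frac\pi2)\,D_l}.
\label{eq:krein}
\end{equation}

Next, we evaluate $w[X_{lm}]$. At $\bx=0$ we have $\theta=\pi/6$, $\rho=R/2$, and $\hat{\br}=-\hat{\brho}=\hat{\by}$. From $\nabla_{\bx}=-\frac12\nabla_{\br}-\frac{\sqrt3}{2}\nabla_{\brho}$, we find
\begin{equation}
R\,\nabla_{\bx}X_{lm}=2\big[h'\,Y_{lm}\,\hat{\by}-\sqrt3\,h\,\nabla_{S^2}Y_{lm}\big].
\end{equation}
The two terms are orthogonal. With $h=4u/\sqrt3$ and $h'=4(u'-2u/\sqrt3)/\sqrt3$, this gives $w[X_{lm}]=64W_l/3$, where
\begin{equation}
W_l=\Big[\big(u'-\tfrac{2}{\sqrt3}u\big)^2+3l(l+1)\,u^2\Big]_{\theta=\pi/6}.
\end{equation}
The contact of each $(l,m)$ term of Eq.~(\ref{eq:krein}) is then $(8/3\pi)G_l(\mu)$, with
\begin{equation}
G_l(\mu)=\frac{W_l}{u(\frac\pi2)\,D_l}.
\label{eq:G}
\end{equation}
This function is even and meromorphic in $\mu$. By Eq.~(\ref{eq:krein}), the poles of $(8/3\pi)G_l$ have the form $w_j/(s_j^2-\mu^2)$ at the interacting eigenvalues, and the opposite sign at the free ones. In particular, there are no poles for $|{\rm Re}\,\mu|<s$.

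\subsection{Virial expansion at unitarity}

For two atoms, $P_M$ involves only odd waves and is unaffected by the interaction. At fixed fugacities $z_\sigma$, the leading change of $P_1$ is therefore
\begin{equation}
\frac{\delta P_1}{V}=z_\up^2z_\down\frac{3^{3/2}}{\lambda^3}\,\mathcal T,\quad
\mathcal T={\rm Tr}\big[\hat P_1(e^{-H/T}-e^{-H_0/T})\big].
\label{eq:dP}
\end{equation}
The trace runs over the relative motion of three atoms, and the prefactor comes from their center of mass.

In channel $j$, the wave function is $R^{-2}\mathcal F(R)\Phi_j$. The function $\mathcal F$ describes two-dimensional radial motion in the potential $s_j^2/R^2$, and its contact is $w_j\int dR\,R^{-4}|\mathcal F|^2$. The diagonal of the radial heat kernel is $(T/2)e^{-t}I_{s_j}(t)$, with $t=TR^2/2$.

We sum over channels by residues, as was done for the third virial coefficient in Refs.~\cite{CW,GEC}. For $3/2<c<s$,
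\begin{multline}
\mathcal T=\frac{T^{5/2}}{2^{7/2}}\,\frac{8}{3\pi}\sum_l(2l+1)\int_0^\infty\!\frac{dt}{t^{5/2}}\\
\times\int_{c-i\infty}^{c+i\infty}\frac{\mu\,d\mu}{i\pi}\,G_l(\mu)\,e^{-t}I_\mu(t).
\label{eq:contour}
\end{multline}
Closing the contour to the right at fixed $t$ returns the difference of the interacting and free channel sums.

The sum and the integrals may be interchanged. Poisson's integral for $I_\mu$ gives $|I_\mu(t)|\le I_c(t)\,\Gamma(c+\frac12)/|\Gamma(\mu+\frac12)|$ on the contour, which grows at most as $e^{\pi|{\rm Im}\,\mu|/2}$. On the other hand, $G_l$ contains the squared ratio of $u$ at $\pi/6$ and at $\pi/2$. By the WKB form of Eq.~(\ref{eq:ode}), it decays, up to a power, at least as fast as $\exp[-\frac{2\pi}{3}(l^2+|{\rm Im}\,\mu|^2)^{1/2}]$. Since $2\pi/3>\pi/2$ and $c>3/2$, Eq.~(\ref{eq:contour}) converges absolutely.

The $t$ integral is a standard Mellin transform, which here becomes rational:
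\begin{equation}
\begin{split}
\int_0^\infty\!\frac{dt}{t^{5/2}}\,e^{-t}I_\mu(t)&=\frac{2^{3/2}}{\sqrt\pi}\,\frac{\Gamma(\mu-\frac32)}{\Gamma(\mu+\frac52)}\\
&=\frac{2^{3/2}/\sqrt\pi}{(\mu^2-\frac14)(\mu^2-\frac94)}.
\end{split}
\end{equation}
The remaining integrand is odd in $\mu$, so its integral along the imaginary axis vanishes. Moving the contour to that axis leaves only the residues at $\mu=3/2$ and $\mu=1/2$. We obtain $\mathcal T=T^{5/2}S/(3\pi^{3/2})$, with
\begin{equation}
S=\sum_{l=0}^\infty(2l+1)\big[G_l(\tfrac32)-G_l(\tfrac12)\big].
\label{eq:S}
\end{equation}

At these two points, Eq.~(\ref{eq:ode}) has elementary solutions for every $l$. With $\nu=l+\frac12$, substitution verifies that
\begin{align}
u_{1/2}&=\sqrt{\sin\theta}\,\tan^\nu(\theta/2),\nonumber\\
u_{3/2}&=(\nu+\cos\theta)\,u_{1/2}.
\end{align}
We introduce $q_l=(2-\sqrt3)^\nu/\sqrt2$, $\sigma_l=(-1)^l4q_l/\sqrt3$, $e_l=2\nu-\sqrt3/6$, and $f_l=\nu+\sqrt3/2$. Equation~(\ref{eq:G}) then reads
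\begin{equation}
\begin{split}
G_l(\tfrac12)&=q_l^2\,\frac{e_l^2+3l(l+1)}{\nu+\sigma_l},\\
G_l(\tfrac32)&=q_l^2\,\frac{(e_lf_l-\frac12)^2+3l(l+1)f_l^2}{\nu\,(\nu^2-1+\sigma_lf_l)}.
\end{split}
\label{eq:Gexp}
\end{equation}
The terms of $S$ decrease as $l\,(2-\sqrt3)^{2l}$. They are listed in Table~\ref{tab}.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lrr}
$l$ & term of $S$ & term with $\sigma_l=0$\\ \hline
0 & $0.09692$ & $-0.21507$\\
1 & $1.54492$ & $0.79856$\\
2 & $0.05717$ & $0.06019$\\
3 & $0.00537$ & $0.00532$\\
4 & $0.00046$ & $0.00046$\\
$\ge5$ & $0.00004$ & $0.00004$\\ \hline
sum & $1.70489$ & $0.64952$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Terms of Eq.~(\ref{eq:S}), evaluated from Eq.~(\ref{eq:Gexp}). The sums are taken before rounding. The last column serves as a check.}
\end{table}

With $T^{3/2}=(2\pi)^{3/2}/\lambda^3$, Eq.~(\ref{eq:dP}) becomes
\begin{equation}
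\frac{\delta P_1}{V}=\frac{3T}{2\lambda^6}\,\frac{4\sqrt6}{3}\,S\,z_\up^2z_\down .
\end{equation}
The leading ideal-gas value is $3Tz_\up^2/2\lambda^6$. At unitarity, the interaction also adds $\sqrt2z_\up z_\down$ to each $n_\sigma\lambda^3$~\cite{Ho}. Comparing at equal densities thus subtracts $2\sqrt2z_\down$ from the relative correction. This gives $\zeta_1$ in Eq.~(\ref{eq:virial}), with $\eta$ as in Eq.~(\ref{eq:eta}).

To find $\zeta_0$, note that three atoms interact only if their total pseudo-spin is $1/2$. In such a state with projection $\pm1/2$, a triplet pair has $M=\pm1$ with probability $2/3$ and $M=0$ with probability $1/3$. Hence $\delta P_0=(\delta P_1+\delta P_{-1})/2$. We divide by the ideal value $3Tz_\up z_\down/2\lambda^6$ and subtract the density shift $\sqrt2(z_\up+z_\down)$. This completes Eq.~(\ref{eq:virial}).

\subsection{Three atoms in a trap and at short distance}

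The lowest channel has $l=1$, for which $u=\cot\theta\sin\mu\theta-\mu\cos\mu\theta$ and
\begin{equation}
D_1=(\mu^2-1)\sin\frac{\pi\mu}{2}-4\sin\frac{\pi\mu}{6}+\frac{4\mu}{\sqrt3}\cos\frac{\pi\mu}{6}.
\end{equation}
At the root $\mu=s$, we have $u(\frac\pi2)=1.66095$, $W_1=1.23795$, and $\partial_\mu D_1=-3.50146$. The residue of Eq.~(\ref{eq:G}) gives the weight of this channel,
\begin{equation}
w=-\frac{16s}{3\pi}\,\frac{W_1}{u(\frac\pi2)\,\partial_\mu D_1}=0.6406 .
\label{eq:w}
\end{equation}

In an isotropic trap of frequency $\omega$, the ground state has $\mathcal F\propto R^se^{-\omega R^2/4}$~\cite{WC}. Its contact is
\begin{equation}
P_1=w\,\frac{\Gamma(s-\frac32)}{\Gamma(s+1)}\Big(\frac\omega2\Big)^{5/2}=0.2286\,\omega^{5/2}.
\label{eq:trap}
\end{equation}
Without interactions, the two $\up$ atoms have the relative wave function $x_\alpha e^{-\omega x^2/4}$, and $P_1=(2\pi)^{-3/2}\omega^{5/2}$. Both states have pseudo-spin $1/2$, so their orientation-averaged rates are $(K_1+K_0/2)P_1$. The ratio of these rates is $3.60$.

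In a many-body state, three nearby $\up\up\down$ atoms are described by $R^{s-2}$ times the angular function of the same channel~\cite{PSS,WL}. The number of such triples with $R<\epsilon$ is $C_{2,1}\epsilon^{2s+2}$, which defines the three-body contact $C_{2,1}$. This number involves the integral $\int R^{2s+1}dR$, whereas the same configurations enter $P_1$ through $w\int R^{2s-4}dR$. For $\epsilon\to0$, their contribution is therefore
\begin{equation}
P_1^{R<\epsilon}\simeq w\,\frac{2s+2}{2s-3}\,C_{2,1}\,\epsilon^{2s-3}=6.51\,C_{2,1}\,\epsilon^{0.545}.
\label{eq:short}
\end{equation}
Thus $P_1$ converges at short distance, and it is positive whenever $C_{2,1}$ is. Larger clusters have larger exponents, starting with $2.51$ for four atoms~\cite{WL}.

Equation~(\ref{eq:short}) also fixes the order of the corrections to Eq.~(\ref{eq:law}). Scale all microscopic lengths with $b$, so that $K_M\propto b^3$. A third atom at hyperradius $R\gg b$ changes the two-body flux by a relative amount $O(b/R)$. Integrating against $R^{2s-4}$ gives a relative correction $O[(kb)^{2s-3}]$. The region $R\lesssim b$ has a probability proportional to $b^{2s+2}$ and decays at a rate $O(b^{-2})$, by recombination or by spin flips. It contributes $O(b^{2s})$, which is of the same relative order. The prefactor of these corrections is not universal.

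\subsection{Consistency checks}

The formulas above pass three checks.

(i) The noninteracting pole of $G_1$ at $\mu=3$ gives $w=24/\pi^2$. Inserting this value and $s=3$ in Eq.~(\ref{eq:trap}) reproduces $(2\pi)^{-3/2}\omega^{5/2}$.

(ii) The normalized angular function of the lowest channel is $\mathcal N X_{1m}/2$, with the published constant $\mathcal N=0.311489$~\cite{WL,LW}. This gives $w=16\mathcal N^2W_1/3=0.6406$, in agreement with Eq.~(\ref{eq:w}).

(iii) Suppose that atom 2 is distinguishable and does not interact. Then $\sigma_l=0$, and the prefactor $4\sqrt6/3$ is halved. The contact factorizes into $(n_1\varepsilon_2+n_2\varepsilon_1)/2$, where analytic continuation discards the linear divergence of $\varepsilon_1$. The second virial coefficient gives the relative changes $\sqrt2z_3$ of $n_1$ and $z_3/\sqrt2$ of $\varepsilon_1$. The modified series must therefore equal $3\sqrt3/8=0.64952$, as it does in Table~\ref{tab}.

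\subsection{Zero-temperature limits}

The sum $\sum_MP_M$ is the derivative of the energy with respect to the strength $t_p$ of an auxiliary triplet interaction $t_p\,\mathbf p'\!\cdot\mathbf p$, taken at $t_p=0$. For weak attraction, we expand this derivative in $a$. Singlet and triplet vertices cannot follow each other in a ladder, so there is no term linear in $a$. There are two terms of order $a^2$.

The first is the Hartree--Fock insertion of $t_p$. By Eq.~(\ref{eq:ideal}), it multiplies the kinetic energy by $1+3t_pn/4$. At fixed coupling $4\pi a$, it divides the second-order energy $E^{(2)}$ by the same factor. It thus changes $\zeta$ by $-E^{(2)}/E^{(0)}$, where $E^{(2)}/E^{(0)}=4(11-2\ln2)(\kF a)^2/21\pi^2$~\cite{Huang}.

The second is the particle-hole ring with two $s$-wave vertices and one triplet vertex. Equations (14) and (17) of Ref.~\cite{Kaiser} give its energy per particle as $t_p(4\pi a)^2\kF^7\mathcal N_3/32\pi^7$, with $\mathcal N_3=-2.259163$. The ideal-gas contact per particle is $3\kF^5/40\pi^2$.

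Both expressions are dimensionally regularized. With a momentum cutoff $Q$, the two terms add $\pm20Q\kF a^2/9\pi^2$ to $\zeta$. The positive term comes from the tail $(4\pi a)^2n_\up n_\down/p^4$ of the momentum distribution in Eq.~(\ref{eq:ideal}). The negative one is the part subtracted in Eq.~(17) of Ref.~\cite{Kaiser}. They cancel, and we find
\begin{equation}
\zeta\simeq1-\Big[\frac{4(11-2\ln2)}{21\pi^2}-\frac{20\,\mathcal N_3}{3\pi^3}\Big](\kF a)^2 .
\end{equation}
The bracket equals $0.1855+0.4857\approx0.671$.

At unitarity, $P_1/V$ is finite and $\kF$ is the only scale. Hence $\zeta$ is a constant. It is positive by Eq.~(\ref{eq:short}), given the nonzero three-body contact measured in Ref.~\cite{Heintze}.

On the BEC side, an isolated dimer is a singlet and has $P_M=0$. The leading contribution comes from pairs of dimers and is proportional to the square of their density $n_{\rm d}$. Its coefficient is Eq.~(\ref{eq:P}) for the zero-energy dimer-dimer scattering state. This integral converges at large distances, because the energy lies below the breakup threshold, and at short distances by Eq.~(\ref{eq:short}). Since $a$ is the only length, $P_M/V\propto n_{\rm d}^2/a^2$. The coefficient is positive, because the state contains the $R^{s-2}$ component responsible for the $a^{-2.55}$ law~\cite{PSS}. This completes Eq.~(\ref{eq:cross}).

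\subsection{Estimates for erbium}

We take $F=19/2$, $g_F=0.735032$, and $B=0.687\,$G from Ref.~\cite{Baier}. Then $a_{\rm dd}=3.48\,$nm and $1/k_Z=9.26\,$nm, and Eq.~(\ref{eq:born}) gives the constants quoted in the main text. Since $k_Za_{\rm dd}=0.38$, the Born values are only approximate. The differential quadratic Zeeman shift, $42.6\,$kHz at $40.51\,$G~\cite{Baier}, scales to $12\,$Hz at this field.

Reference~\cite{Heintze} gives the recombination rate of the unitary ground state as
\begin{equation}
-\frac{\dot n}{n}=12s(s+1)\frac{\hbar}{m}\,|{\rm Im}\,a_3|\,\xi_3\,n^{(2s+2)/3},
\end{equation}
with the universal value $\xi_3=1.5(2)$. For $^6$Li, the measured three-body parameter is $|{\rm Im}\,a_3|\approx0.4\,\ell_{\rm vdW}^{2s}$. Assuming the same ratio for Er, with $\ell_{\rm vdW}\approx4.0\,$nm, gives $0.03\,{\rm s^{-1}}$ at $\kF=10^7\,{\rm m^{-1}}$. This assumption is untested, and we do not expect it to hold when $R^*\gg\ell_{\rm vdW}$.

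Finally, Eq.~(\ref{eq:short}) shows how much of the contact lies in the nonuniversal region. The hyperradius of Ref.~\cite{Heintze} is $R/\sqrt2$, so $C_{2,1}/V=2^{-s-2}\xi_3n^{(2s+5)/3}$. The region $R<b$ then contributes about $0.54\,(\kF b)^{0.545}$ to $\zeta_{\rm u}$. In the nondegenerate balanced gas, $2C_{2,1}/V=4.555\,n^3(\hbar^2/mk_{\rm B}T)^{2-s}$~\cite{LW}, and the same region contributes about $5.0\,(b\sqrt{mk_{\rm B}T}/\hbar)^{0.545}$ to $\eta$. The dilute limit is thus approached slowly, and a measurement of $\eta$ or $\zeta_{\rm u}$ should be extrapolated with this power.

\end{document}
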